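\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Triantafillou's theorem from a single norm]{Triantafillou's theorem on the unit equation follows from a single norm modulo $9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field in which $3$ splits completely. Triantafillou showed that two units of $\cO_K$ can add up to $1$ only if $3$ divides $[K:\bbQ]$. We give a proof in a few lines: if $x+y=1$ in units, then $9$ divides $(x+1)(y+1)=xy+2$, and taking the norm of $-xy$ gives $2^{[K:\bbQ]}\equiv\pm1 \pmod 9$. Neither $p$-adic analysis nor traces are needed. The same congruence also excludes solutions in some fields of degree divisible by $3$.
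\end{abstract}

\maketitle

Throughout, $K$ is a number field, $\cO_K$ is its ring of integers, and $d=[K:\bbQ]$. The \emph{unit equation} asks for $x,y\in\cO_K^\times$ with $x+y=1$, and the units that occur in a solution are called \emph{exceptional}. Their number is finite by work going back to Siegel \cite{siegel}, and Evertse \cite{evertse} bounded it in terms of $d$ alone. The book \cite{evertse-gyory} describes the general theory and its uses.

In 2020, Triantafillou \cite{triantafillou} found a local condition at $3$ that leaves no solutions at all. His argument attaches a $3$-adic analytic function to a solution, shows that the function is even, and estimates the valuations of its Taylor coefficients.

The simplest earlier proof that we know is given by Freitas, Kraus, and Siksek \cite[\S5]{fks}; see also the exposition in \cite[Theorem~4.9]{ozman-siksek}. They write $x=-1+3\phi$ and $y=-1+3\psi$, and expand the product of the conjugates of $x$ to first order, which expresses its norm modulo $9$ through the trace of $\phi$. After going through the possible signs, they find that $3$ divides this trace. They then do the same for $\psi$ and add the two traces.

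Here we work with the one unit $-xy$ in place of the two units $x$ and $y$. It turns out to be congruent to $2$ modulo $9$, so its norm modulo $9$ can be read off at once. This proves the full statement:

\begin{theorem}[Triantafillou]\label{thm:main}
If $3$ splits completely in the number field $K$ and $3\nmid[K:\bbQ]$, then no two units of $\cO_K$ have sum $1$.
\end{theorem}

\begin{remark}
The proof uses only the meaning of complete splitting ($3\cO_K$ is a product of distinct primes, each with residue field $\bbF_3$) and the fact that $\cO_K\cong\bbZ^d$ as a group. Its first step, the congruence modulo $3$, is shared with the earlier proofs. The identity in \eqref{eq:key} then replaces the power series of \cite{triantafillou}, and the norm expansions and traces of \cite{fks}. To our knowledge, it has not been used for this purpose before.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
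Let $x,y\in\cO_K^\times$ have sum $1$. Modulo any prime above $3$, they are nonzero elements of $\bbF_3$ with sum $1$, so both are $-1$. As $3\cO_K$ is the product of these distinct primes, $3$ divides both $x+1$ and $y+1$. Therefore
\begin{equation}\label{eq:key}
xy+2=(x+1)(y+1)\equiv 0 \pmod{9\cO_K}.
\end{equation}
Multiplication by the unit $-xy$ on $\cO_K\cong\bbZ^d$ is thus a matrix in $\mathrm{GL}_d(\bbZ)$ congruent to $2I$ modulo $9$. Taking its determinant, which is the norm of $-xy$, gives
\[
\pm1\equiv 2^d \pmod 9.
\]
The powers of $2$ modulo $9$ cycle through $2,4,-1,-2,-4,1$, so $3\mid d$, a contradiction.
\end{proof}

\begin{remark}\label{rem:why}
A symmetry explains the choice of $xy$. The polynomial $t(1-t)$ is invariant under $t\mapsto 1-t$, so its derivative vanishes at the fixed point $1/2$. In $\bbF_3$, this point is the only element other than $0$ and $1$. An exceptional unit is therefore congruent modulo $3$ to the critical point of $t(1-t)$, and that is why knowing $x$ modulo $3$ determines $x(1-x)$ modulo $9$.
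\end{remark}

The congruence \eqref{eq:key} was obtained with no assumption on $d$, so we may take the norm down to any subfield $F$. This gives the following consequence, in which $F=\bbQ$ is Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:relative}
Let $3$ split completely in $K$, and let $F$ be a subfield with $3\nmid[K:F]$. If no unit of $\cO_F$ is congruent to $2$ modulo $9\cO_F$, then $K$ has no exceptional units.
\end{corollary}

\begin{proof}
Let $x,y\in\cO_K^\times$ have sum $1$, and put $m=[K:F]$. By \eqref{eq:key}, every conjugate of $-xy$ is congruent to $2$ modulo $9$ in the ring of all algebraic integers. So its norm to $F$ is a unit $u$ with $u\equiv 2^m \pmod{9\cO_F}$. Since $2^3\equiv-1\pmod 9$ and $m\equiv\pm1\pmod 3$, one of the units $\pm u$, $\pm u^{-1}$ is congruent to $2$, contrary to the hypothesis.
\end{proof}

\begin{remark}
Corollary~\ref{cor:relative} applies to fields that Theorem~\ref{thm:main} does not cover. Take $F=\bbQ(\theta)$, where $\theta$ is a root of the irreducible cubic $g(t)=t^3-t-3$. The discriminant $-239$ is squarefree and negative, so $\cO_F=\bbZ[\theta]$ and, by Dirichlet's unit theorem, $\cO_F^\times=\{\pm\eta^k:k\in\bbZ\}$ for some $\eta$. Since $g\equiv t(t-1)(t+1)\pmod 3$, the prime $3$ splits completely in $F$.

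As $g(-3)=-27$ and $g(-4)=-63$, there are ring homomorphisms $\alpha,\beta\colon\cO_F\to\bbZ/9\bbZ$ with $\alpha(\theta)=-3$ and $\beta(\theta)=-4$. The element $\varepsilon=\theta^2-\theta-1$ is a unit, with inverse $\theta^2+2\theta+2$, and it satisfies $\alpha(\varepsilon)=2$ and $\beta(\varepsilon)=1$. Write $\varepsilon=\pm\eta^k$. Every unit of $\bbZ/9\bbZ$ has cube $\pm1$, so $\alpha(\varepsilon)=2$ forces $3\nmid k$. Both $\beta(\eta)^k$ and $\beta(\eta)^3$ are $\pm1$, and hence $\beta(\eta)=\pm1$. Thus $\beta$ sends every unit to $\pm1$, and no unit is congruent to $2$ modulo $9\cO_F$.

It follows that $K$ has no exceptional units whenever $K\supseteq F$, $9\nmid d$, and $3$ splits completely in $K$. The sextic fields $F(\sqrt{D})$, for nonsquare integers $D\equiv1\pmod 3$, are examples.
\end{remark}

\subsection*{Acknowledgements}
Theorem~\ref{thm:main} and the opening reduction modulo $3$ are Triantafillou's. His proof also ends with a congruence for $2^d$ modulo $9$, and the evenness of his analytic function, which comes from $t\mapsto1/t$, is the counterpart of the symmetry in Remark~\ref{rem:why}. Taking the norm of a unit congruent to a rational integer is a standard device, used at a totally ramified prime in \cite[\S2]{fks}. Descriptions and numbering of \cite{triantafillou,fks,ozman-siksek} refer to the arXiv versions.

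\end{document}
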